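# Rate-Distortion Dimension and the Capacity Pre-Log of Noncoherent MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-SNR capacity of a multiple-antenna channel is studied when the fading is stationary, bandlimited and unknown to both terminals. For an $r\times r$ channel with invertible fading matrices and Doppler bandwidth $\beta\le 1/r^2$, it is shown that the capacity pre-log equals $r$ minus the rate-distortion dimension (RDD) of the fading. The fading need not be Gaussian or independent across antennas. For Rayleigh fading with $r$ receive antennas and any number $t\ge r$ of transmit antennas, the same converse gives the exact pre-log $r(1-r\beta)$, so the lower bound of Etkin and Tse is tight in this range. The threshold $1/r^2$ cannot be raised.

## I. Introduction

A receiver that knows the fading of a channel with $t$ transmit and $r$ receive antennas can decode about $\min(t,r)\log\rho$ nats per symbol at signal-to-noise ratio (SNR) $\rho$. The coefficient of $\log\rho$ is called the pre-log. When the fading is unknown, part of the received signal is spent on learning it, and the pre-log can drop.

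As an example, consider an $r\times r$ channel whose entries are independent Gaussian processes, each occupying a fraction $\beta$ of the spectrum. The fading produces $r^2\beta$ new unknowns per symbol, which suggests the pre-log $r-r^2\beta$. This count is not a converse. The transmitter can hide some of the unknowns by silencing antennas, by confining its signal to a moving subspace, or by using power levels that vary with time and direction. A converse must cover all such inputs, on time scales that may grow with $\rho$.

For stationary Gaussian fading, the peak-limited pre-log was found by Lapidoth [4] for one antenna at each end, and by Koch and Lapidoth [5] for $r=1$. Lower bounds for non-Gaussian fading appear in [6]. For multiple-input multiple-output (MIMO) channels, Etkin and Tse [7] proved the lower bound
$$\min(t,r)\big(1-\min(t,r)\beta\big). \tag{1}$$
The exact value is listed as unknown in [8] and [9]. Salim and Slock [10] had stated that it is (1) with $\min(t,r)$ replaced by $\min(t,r,1/(2\beta))$. Their formula agrees with ours for $t\ge r$ and $\beta\le1/r^2$, but Theorem 3 below disproves it in its stated generality. Exact results for block fading [11]–[13] concern a fixed block length and do not give a converse for stationary fading.

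Our approach comes from source coding. Rezagah, Jalali, Erkip and Poor [1], extending Kawabata and Dembo [2], measure the effective dimension of a process by the low-distortion slope of its rate-distortion function. They control this slope through uniform comparisons between finite-block quantities, and observe that errors of order $o(\log\frac1D)$ at distortion $D$ are harmless. We apply this idea to the fading, regarding the channel output as the first stage of a lossy description of it.

Our main result is that, for square channels with $\beta\le1/r^2$, the capacity and the rate-distortion function of the fading add up to $r\log\rho+o(\log\rho)$. The converse extends to all $t\ge r$ and settles the tightness of (1) for these channels when $\beta\le 1/r^2$.

Section II collects definitions and known facts. Section III relates the pre-log to the RDD. Section IV evaluates the pre-log for Rayleigh fading, and Section V concludes.

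### A. Notation

Throughout, $t\ge r\ge2$, and logarithms are natural. The symbol $\int$ denotes the average over the unit circle $\mathbb T$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. *Standard noise* has independent $\mathcal{CN}(0,1)$ entries. The space $\mathcal P_j^s$ consists of rows of $s$ polynomials of degree less than $j$, normed by their coefficients. Determinants of quadratic forms on it are taken in the monomial basis. Implied constants depend only on $r$, $t$ and the fading power.

## II. Background

The channel is
$$Y_k=H_kX_k+Z_k .$$
Here $\mathbf H=(H_k)$ is a stationary sequence of complex $r\times t$ matrices with $\mathrm E\|H_0\|^2<\infty$, and $Z$ is standard noise. The input, fading and noise are independent. We call $\mathbf H$ *$\beta$-bandlimited*, where $0<\beta<1$, if one arc of length $\beta$ in $\mathbb R/\mathbb Z$ supports the spectral measure of $l\mapsto \mathrm E[h_l\bar h_0]$ for every entry $h$ of $\mathbf H$.

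**Definition 1 (Pre-log).** Let
$$C(\rho)=\limsup_{N\to\infty}\frac1N\sup I(X^N;Y^N),$$
where the supremum is over inputs with $\mathrm E\|X^N\|^2\le N\rho$. The pre-log is $\chi=\lim_{\rho\to\infty}C(\rho)/\log\rho$, when the limit exists.

**Definition 2 (RDD [1]).** Let $R^{(N)}(D)$ be the infimum of $\frac1N I(H^N;\hat H^N)$ subject to $\mathrm E\|H^N-\hat H^N\|^2\le NrtD$, and let $R(D)=\lim_N R^{(N)}(D)$. The RDD is
$$\dim_R(\mathbf H)=\lim_{D\to0}\frac{R(D)}{\log(1/D)},$$
when the limit exists.

We count complex dimensions, so the factor 2 of [1] is absent. Geiger and Koch [3] showed that the RDD equals the information dimension rate. For a circularly symmetric Gaussian process with a spectral density matrix, it is the integral of the rank of that matrix.

We need two standard estimates. The second is a Mahler measure bound.

**Lemma 1.**

(a) If $A,\hat A$ are random vectors in $\mathbb C^M$ and $Z$ is independent standard noise, then
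$$I(A;A+Z)\le I(A;\hat A)+M\log\big(1+\mathrm E\|A-\hat A\|^2/M\big).$$

(b) Let $P$ be a polynomial of degree $l$ whose top homogeneous part has integer coefficients. Let its variables be independent, each either $\mathcal{CN}(0,1)$ or uniform on the unit disc. Then $\mathrm E\log|P|\ge-l$.

*Proof.* For (a), use the chain rule and bound $h(A+Z\mid\hat A)$ by a Gaussian entropy. For (b), Jensen's formula gives $\mathrm E\log|Q(\zeta)|\ge\log|c|+j\,\mathrm E\log|\zeta|$ for a rotation-invariant $\zeta$ and a univariate $Q$ with leading term $c\zeta^j$. Applying this to a common rotation of all variables replaces $P$ by its top part. Then apply it to one variable at a time, using $\mathrm E\log|\zeta|\ge-1$. ∎

Put $S_k=\sqrt\rho H_k+Z_k'$, with fresh standard noise $Z'$. The reconstruction $S/\sqrt\rho$ and Lemma 1(a) give a comparison that is uniform in $N$ and $\rho$:
$$R^{(N)}(1/\rho)\le\tfrac1N I(H^N;S^N)\le R^{(N)}(1/\rho)+rt\log2. \tag{2}$$

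A *symbol* is a rational $s\times s$ matrix function $F$ that is positive definite on $\mathbb T$. Write $\|a\|_F^2=\int aFa^*$, and let $\Phi_j(F)$ be the log-determinant of this form on $\mathcal P_j^s$. Up to the term $sj\log\pi e$, this is the entropy of $j$ consecutive samples of a Gaussian process with spectral density $F$. The following facts are classical.

**Theorem 1 ([14]–[16]).**

(a) Every symbol factors as $F=\Theta\Theta^*$, with $\Theta$ and $\Theta^{-1}$ analytic on the closed unit disc.

(b) The sequence $\Phi_j(F)-j\int\log\det F$, $j\ge0$, is nondecreasing and has a finite limit $\mathcal E(F)\ge0$.

(c) Every positive definite block Toeplitz form on $\mathcal P_{d+1}^s$ equals $\|\cdot\|_F^2$ for some $F=(\Psi^*\Psi)^{-1}$. Here $\Psi$ is a matrix polynomial of degree at most $d$ that is invertible on the closed unit disc.

Part (c) is Burg's maximum-entropy extension.

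Finally, fix $n$ and let $z_k=e^{2\pi \mathrm ik/n}$. For $x=(x_0,\dots,x_{n-1})$ with $x_k\in\mathbb C^s$, define
$$q_x(a)=\|a\|^2+\sum_k|a(z_k)x_k|^2,\qquad W_j(x)=\log\det\big(q_x\text{ on }\mathcal P^s_j\big).$$
The form $q_x$ is invariant under $a\mapsto za$, and $W_j(x)$ is nondecreasing in $j$. Consider the matrix whose columns are $(z_k^ix_k^\alpha)_k$, for $i<j$ and all components $\alpha$. By the Cauchy–Binet formula, $e^{W_j(x)}$ is the sum of the squared moduli of all its minors, including the empty one. In particular, $W_j$ is plurisubharmonic.

## III. Capacity Pre-Log and RDD of the Fading

This section proves that the loss of pre-log in a square channel is the RDD of its fading.

**Theorem 2.** Let $\mathbf H$ be stationary and $\beta$-bandlimited.

(a) For all $t\ge r$,
$$C(\rho)+R(1/\rho)\le\big(r-\min\{r^2\beta,1\}+rt\beta\big)\log\rho+o(\log\rho).$$

(b) If $t=r$, $\beta\le1/r^2$ and $H_0$ is almost surely invertible, then
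$$C(\rho)+R(1/\rho)=r\log\rho+o(\log\rho).$$
Hence $\chi$ exists if and only if $\dim_R(\mathbf H)$ does, and in that case
$$\boxed{\chi=r-\dim_R(\mathbf H).}$$

The proof rests on three lemmas. The first bounds the entropy of any noisy block by a determinant.

**Lemma 2.** Let $n=rm$. Let $Y\in(\mathbb C^r)^n$ be the sum of a finite-power random vector and independent standard noise. Then
$$h(Y)\le r\,\mathrm E\,W_{m+1}(Y)+O\Big(n\log\big(n+\log(1+\mathrm E\|Y\|^2)\big)\Big).$$

The second gives rules for computing with $\mathcal E$. Let $\Lambda$ multiply the $l$-th Fourier coefficient of a function by $|l|$. For smooth real functions on $\mathbb T$, put $\langle\gamma,\varphi\rangle=\int\varphi\,\Lambda\gamma$.

**Lemma 3.** Let $F$ be an $s\times s$ symbol.

(a) If $\Pi$ is a constant matrix with orthonormal rows, then $\mathcal E\big((\Pi F^{-1}\Pi^*)^{-1}\big)\le\mathcal E(F)$.

(b) If $G$ is a matrix polynomial of degree at most $d$ and $\Omega=I+GFG^*$, then
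$$\mathcal E(\Omega)+\mathcal E\big((F^{-1}+G^*G)^{-1}\big)\le\mathcal E(F)+d\int\log\det\Omega .$$

(c) If $c$ is a scalar symbol and $\gamma=\log c$, then
$$\mathcal E(cF)=\mathcal E(F)+\tfrac s2\langle\gamma,\gamma\rangle+\langle\gamma,\log\det F\rangle .$$
If $c$ is a ratio of positive trigonometric polynomials of degree at most $l$, then $\int|\Lambda\gamma|\le4l$.

The third is the central inequality. It is deterministic and holds for every input block.

**Lemma 4.** Let $n=rm$ and $d<n$. Let $y_k=G(z_k)x_k+\zeta_k$, where $G$ is an $r\times t$ matrix polynomial of degree at most $d$. Put $\kappa=n+\max_{\mathbb T}\|G\|+\|\zeta\|$. Then
$$r\big(W_{m+1}(y)-W_d(x)\big)\le\big(rn-\min\{r^2d,n\}+r^2\big)\log(t+\|x\|^2)+O(n\log\kappa).$$

*Proof of Lemma 2.* We use Hankel minors as coordinates, as in the theory of continued fractions. Let $p=r-1$, and write $Y_k=(Y_k^0,\dots,Y_k^p)$. Define
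$$\theta_{pj+\alpha}=\frac1n\sum_kz_k^{j+1}\,\frac{Y_k^\alpha}{Y_k^p},\qquad 0\le j<n,\quad 0\le\alpha<p .$$
Write each $\nu\in[0,pn)$ as $\nu=b+r(l-1)$ with $0\le b<r$, and put
$$\Delta_\nu=\det(\theta_{b+pi+i'})_{0\le i,i'<l}.$$
Set $\Delta_\nu=1$ for $\nu<0$. The largest index in this matrix is $\nu$, and it occurs only in the corner. So $\Delta_\nu-\theta_\nu\Delta_{\nu-r}$ depends only on $\theta_0,\dots,\theta_{\nu-1}$. By induction, each $\Delta_\nu$ is a nonzero homogeneous integer polynomial in $\theta$.

It follows that the map $Y\mapsto\xi=\big((Y_k^p)_k,(\Delta_\nu)_\nu\big)\in\mathbb C^{rn}$ is injective off a null set. Its real Jacobian is
$$J=n^{-pn}\prod_k|Y_k^p|^{-2p}\prod_\nu|\Delta_{\nu-r}|^2 .$$

We claim that $\mathrm E\big|\log|\xi_i|\big|\le M$ for all $i$, where $M=\big(n+\log(1+\mathrm E\|Y\|^2)\big)^{O(1)}$. For $Y_k^p$ this holds because its density is bounded by $1/\pi$. The positive part of $\log|\Delta_\nu|$ is at most
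$$n\log n+n\sum_{k,\alpha}\log^+|Y_k^\alpha/Y_k^p|.$$
For the negative part, condition on the noiseless vector and on $Y^p$. Then $\theta$ is Gaussian with covariance at least $\sigma^2I$, where $\sigma^{-2}=n\|Y^p\|^2$. Split off $\sigma$ times standard noise and apply Lemma 1(b). This gives $\mathrm E\log|\Delta_\nu|\ge l(\mathrm E\log\sigma-1)$, and the claim follows.

As in the duality bounds of [17], we use a reference density that is nearly uniform in log-amplitude:
$$g(w)=(4\pi M|w|^2)^{-1}e^{-|\log|w||/M},\qquad w\in\mathbb C.$$
The function $J\prod_ig(\xi_i)$ of $Y$ has integral at most one, so $h(Y)\le-\mathrm E\log\big(J\prod_i g(\xi_i)\big)$. The Hankel terms telescope, leaving
$$h(Y)\le\sum_{\nu=pn-r}^{pn-1}\mathrm E\log\Big(|\Delta_\nu|^2\prod_k|Y_k^p|^2\Big)+O(n\log(nM)). \tag{3}$$

For these $r$ indices, $l=pm=n-m$ and $b=0,\dots,r-1$. Form an $n\times n$ matrix $T_b$ from the columns $(z_k^jY_k^\alpha)_k$ with $\alpha<p$ and $b\le pj+\alpha<b+pm$, followed by the columns $(z_k^jY_k^p)_k$ with $j<m$. All columns have $j\le m$, so $|\det T_b|^2\le e^{W_{m+1}(Y)}$.

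Divide row $k$ of $T_b$ by $Y_k^p$, and multiply on the left by $(z_k^{i+1}/n)_{0\le i,k<n}$. The last $m$ columns become the last $m$ unit vectors, in reverse order. The first $n-m$ rows of the other columns form the matrix defining $\Delta_\nu$. Therefore
$$|\Delta_\nu|^2\prod_k|Y_k^p|^2=n^{-n}|\det T_b|^2.$$
Substituting in (3) proves the lemma. ∎

*Proof of Lemma 3.* Let $u$ be a stationary Gaussian process with spectral density $F$.

(a) After a constant unitary change of coordinates, $u=(u',u'')$ with $u''=\Pi u$. Let $F'$ be the density of $u'$. Given the whole process $u'$, the residual of $u''$ has density $F''=(\Pi F^{-1}\Pi^*)^{-1}$, and $\det F=\det F'\det F''$. Since conditioning reduces entropy, $\Phi_j(F)\ge\Phi_j(F')+\Phi_j(F'')$. Hence $\mathcal E(F)\ge\mathcal E(F')+\mathcal E(F'')\ge\mathcal E(F'')$.

(b) Let $v_l$ be $\sum_{i=0}^dG_iu_{l-i}$ plus standard noise, so that $v$ has density $\Omega$. Given all of $v$, the residual of $u$ has density $\Sigma=(F^{-1}+G^*G)^{-1}$. Thus
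$$\Phi_j(\Omega)=I(u_{-d}^{j-1};v_0^{j-1})\le I(u_{-d}^{j-1};v)=\Phi_{j+d}(F)-\Phi_{j+d}(\Sigma).$$
Subtract $j\int\log\det\Omega$, use $\det\Omega=\det F/\det\Sigma$, and let $j\to\infty$.

(c) Put $\varphi=\log\det F$. The identity says that $\mathcal E(F)-\langle\varphi,\varphi\rangle/(2s)$ is unchanged when $F$ is multiplied by $c$. Every scalar symbol is a constant times a product and quotient of factors $|z-a|^2$ with $|a|<1$. Constants have no effect, so it suffices to take $c=|z-a|^2$.

Use the basis of $\mathcal P_{j+1}^s$ formed by the constant unit rows and by $z-a$ times the monomials of $\mathcal P_j^s$. The change of basis is unitriangular. A Schur complement gives
$$\Phi_{j+1}(F)=\Phi_j(cF)+\log\det Q_j, \tag{4}$$
where $Q_j(v)=\min\{\|b\|_F^2:b\in\mathcal P_{j+1}^s,\ b(a)=v\}$.

With $F=\Theta\Theta^*$, the number $\|b\|_F$ is the Hardy norm of $b\Theta$, and such functions are dense in the Hardy space. The reproducing kernel at $a$ then gives $Q_j(v)\to(1-|a|^2)\|v\Theta(a)\|^2$. Extend $\varphi$ harmonically to the disc. Since $\int\gamma=0$, equation (4) yields
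$$\mathcal E(cF)-\mathcal E(F)=-s\log(1-|a|^2)+\varphi(0)-\varphi(a).$$

The Fourier series of $\gamma$ shows that $\langle\gamma,\gamma\rangle=-2\log(1-|a|^2)$, and that $\Lambda\gamma$ is one minus the Poisson kernel at $a$. This proves the identity. It also shows that each factor contributes at most 2 to $\int|\Lambda\gamma|$, and the last claim follows by Fejér–Riesz factorization. ∎

*Proof of Lemma 4.*

**Step 1: replacing the input by a symbol.** Apply Theorem 1(c) to $q_x$ on $\mathcal P_{d+1}^t$, obtaining $F=(\Psi^*\Psi)^{-1}$. Let $\lambda_1\ge\dots\ge\lambda_t$ be the eigenvalues of $F(z)$, and put $\ell_i=\int\log\lambda_i$.

Each row of $\Psi$ has $q_x$-value one, so $\|\Psi(z)\|^2\le tn$ and $\lambda_t\ge1/(tn)$. Also $\int\operatorname{tr}F=t+\|x\|^2$. By Jensen's inequality,
$$-\log(tn)\le\ell_i\le\log(t+\|x\|^2). \tag{5}$$

Take $a=0$ and $\Theta=\Psi^{-1}$ in (4). The limiting minimizer $v\Psi(0)^{-1}\Psi$ has degree at most $d$. So $\Phi_{j+1}(F)-\Phi_j(F)=\int\log\det F$ for all $j\ge d$, and
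$$W_d(x)=\Phi_d(F)=\mathcal E(F)+d\sum_{i\le t}\ell_i. \tag{6}$$

The symbol also controls $q_x$ in higher degrees. Any polynomial row $b$ can be written as $b=v_0\Psi+zb_1$ with $v_0$ constant. Multiplying by $\Psi^{-1}$ shows that $\|b\|_F^2=\|v_0\|^2+\|b_1\|_F^2$.

If $\deg b\le m+d$, then $m$ such steps split $b$ into $m+1$ terms whose squared $F$-norms add up to $\|b\|_F^2$. Each term is a shift of an element of $\mathcal P_{d+1}^t$, where the two forms agree. By the Cauchy–Schwarz inequality,
$$q_x(b)\le(m+1)\|b\|_F^2\qquad(\deg b\le m+d). \tag{7}$$

**Step 2: replacing the output by a symbol.** Let $\tilde G=G+\Gamma$, where $\Gamma$ is a constant matrix of standard noise, and let $\tilde y_k=\tilde G(z_k)x_k+\zeta_k$. Plurisubharmonicity gives $W_{m+1}(y)\le\mathrm E\,W_{m+1}(\tilde y)$.

Let $e_j$ denote the $j$-th elementary symmetric function of the eigenvalues, and put
$$c=\frac{e_r(F)}{e_{r-1}(F)}=\frac{e_{t-r}(\Psi^*\Psi)}{e_{t-r+1}(\Psi^*\Psi)},\qquad\gamma=\log c,\qquad\Omega=cI+\tilde GF\tilde G^*.$$
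Then $\gamma=\log\lambda_r+O(1)$ pointwise. Lemma 3(c) gives $\int|\Lambda\gamma|\le4td$.

For $a\in\mathcal P_{m+1}^r$, inequality (7) and the lower bound on $\lambda_r$ give
$$q_{\tilde y}(a)\le\big(1+2(m+1)\|\zeta\|^2\big)\|a\|^2+2q_x(a\tilde G)\le\kappa^{O(1)}\|a\|_\Omega^2 .$$
By Theorem 1(b),
$$W_{m+1}(y)\le\mathrm E\Big[(m+1)\int\log\det\Omega+\mathcal E(\Omega)\Big]+O(n\log\kappa). \tag{8}$$

**Step 3: pointwise determinants.** Let $\Pi$ consist of $t-r$ rows of an independent Haar unitary matrix. Define
$$F_1=F/c,\qquad\Omega_1=\Omega/c,\qquad A=F_1^{-1}+\tilde G^*\tilde G,\qquad B=\Pi A\Pi^*.$$
If $t=r$, then $B$ is empty, with determinant one and $\mathcal E=0$. Put $w=\sum_{i>r}\log(\lambda_r/\lambda_i)$. We claim that, uniformly on $\mathbb T$,
$$\mathrm E|\log\det A-w|+\mathrm E|\log\det B-w|=O(\log\kappa). \tag{9}$$

Since $A\preceq F_1^{-1}+\|\tilde G\|^2I$, both determinants are at most $O\big(e^w(1+\|\tilde G\|^2)^t\big)$. For the lower bounds, let the columns of $U'$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_r$, and let $U''$ complete the eigenbasis. The Cauchy–Binet formula gives
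$$\det A\ge|\det\tilde GU'|^2\prod_{i>r}\frac c{\lambda_i},\qquad\det B\ge|\det\Pi U''|^2\prod_{i>r}\frac c{\lambda_i}.$$
Lemma 1(b) shows that $\mathrm E\log|\det\tilde GU'|\ge-r$. By Haar invariance, $\mathrm E\log|\det\Pi U''|$ is a finite constant. This proves (9).

Since $\det\Omega_1=\det F_1\det A$, it follows that
$$\mathrm E\int\log\det\Omega_1=\sum_{i\le r}(\ell_i-\ell_r)+O(\log\kappa),\qquad \mathrm E\int\log\det\Omega=\sum_{i\le r}\ell_i+O(\log\kappa). \tag{10}$$

**Step 4: cancellation.** Apply Lemma 3(b) to $F_1$, and Lemma 3(a) to $A^{-1}$. This gives
$$\mathcal E(\Omega_1)+\mathcal E(B^{-1})\le\mathcal E(F_1)+d\int\log\det\Omega_1 .$$
Now multiply the three symbols by $c$, using Lemma 3(c). Their sizes are $r$ and $t-r$ on the left and $t$ on the right, so the terms $\langle\gamma,\gamma\rangle$ cancel exactly:
$$\mathcal E(\Omega)+\mathcal E(cB^{-1})\le\mathcal E(F)+d\int\log\det\Omega_1+\langle\gamma,\log\det A-\log\det B\rangle .$$
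We may drop $\mathcal E(cB^{-1})\ge0$. The function $\gamma$ is not random, so (9) and the bound on $\int|\Lambda\gamma|$ show that the last term has expectation $O(n\log\kappa)$.

Combining this with (6), (8) and (10), we obtain
$$W_{m+1}(y)-W_d(x)\le(m+1)\sum_{i<r}\ell_i+(m+1-rd)\,\ell_r-d\sum_{i>r}\ell_i+O(n\log\kappa). \tag{11}$$
By (5), the right side is at most
$$\big[(r-1)(m+1)+(m+1-rd)^+\big]\log(t+\|x\|^2)+O(n\log\kappa).$$
Multiplying by $r$ proves the lemma. ∎

*Proof of Theorem 2(a).* Fix a small $\eta>0$, and take $\rho$ large in terms of $\eta$. Let $n$ be the least multiple of $r(r-1)$ above $(\log\rho)^2$. Then $\log n=o(\log\rho)$, while any quantity exponentially small in $n$ is smaller than every power of $1/\rho$. By padding with zeros, assume that $n$ divides $N$.

**Step 1: polynomial approximation.** There is a window $\psi:\mathbb Z\to[0,1]$, supported in $[0,n)$ and equal to one on $[\eta n,(1-\eta)n]$, such that
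$$|\hat\psi(\omega)|\le ne^{-c_\eta n}\quad\text{whenever }\operatorname{dist}(\omega,\mathbb Z)\ge\eta, \tag{12}$$
with $c_\eta>0$. To construct it, put $l=\lceil1/\eta\rceil$. Convolve the indicator of $[0,n-1-\eta n/2]$ with $\lfloor\eta n/(2l)\rfloor$ copies of the uniform distribution on $\{0,\dots,l-1\}$. Each copy contributes a factor at most $1/2$ at the stated frequencies.

Call the positions of a block outside $[\eta n,(1-\eta)n]$ its *guards*. By the Gaussian entropy bound, the outputs at the guards carry $O(\eta N\log\rho)$ nats. At this cost, we may assume that the input vanishes there.

Put $d=\lceil(\beta+2\eta)n\rceil<n$. In block $b$, take the discrete Fourier expansion of $\psi_kH_{bn+k}$. Keep $d+1$ consecutive frequencies that include all those within $\eta$ of the spectral arc. By (12), outside the guards,
$$H_{bn+k}=z_k^{j_0}G_b(z_k)+E_{b,k},\qquad\sum_k\mathrm E\|E_{b,k}\|^2\le1/\rho .$$
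Here $G_b$ has degree at most $d$, and each of its coefficients has mean square $O(1)$.

Write $x_k=z_k^{j_0}X_{bn+k}$ and $\tau=n+\|x\|^2/\rho$. The output block $Y_{(b)}$ then has the form in Lemma 4, with $\mathrm E[\|\zeta\|^2\mid X]=O(\tau)$. The average of $\mathrm E\tau$ over the blocks is at most $2n$.

**Step 2: a two-stage description of the fading.** By (2) and the independence of $X$ from $(H,S)$,
$$NR^{(N)}(1/\rho)\le I(H;S\mid X)\le I(H;Y\mid X)+I(H;S\mid X,Y).$$
Add $I(X;Y)$ to both sides and discard the entropies of the noises, which are positive. This gives
$$I(X;Y)+NR^{(N)}(1/\rho)\le\sum_b\big[h(Y_{(b)})+h(S_{(b)}\mid X,Y_{(b)})\big]. \tag{13}$$
Lemmas 2 and 4 bound the first term:
$$h(Y_{(b)})\le r\,\mathrm E\,W_d(x)+\big(rn-\min\{r^2d,n\}+r^2\big)\log\rho+\varepsilon_b . \tag{14}$$
By Jensen's inequality, the errors $\varepsilon_b$ average to $O(n\log n)$ over the blocks.

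**Step 3: the cost of the second stage.** Condition on $X$ and fix a receive antenna. Let $g\in\mathcal P_{d+1}^t$ be its row of $G_b$, and let $y$ be its output. Let $\hat g$ minimize $\|a\|^2+\sum_k|y_k-a(z_k)x_k|^2$ over $\mathcal P_{d+1}^t$. Comparison with $a=g$ gives
$$q_x(g-\hat g)\le4(\|g\|^2+\|\zeta\|^2).$$
So the second-moment matrix of $g-\hat g$ is at most $O(\tau)Q^{-1}$, where $Q$ is the matrix of $q_x$ on $\mathcal P_{d+1}^t$.

Outside the guards, subtract $\sqrt\rho\,z_k^{j_0}\hat g(z_k)$ from the corresponding row of $S_{(b)}$. Evaluation at the points $z_k$ has squared operator norm at most $n$. The Gaussian bound therefore limits the entropy of the residual to
$$\log\det(I+n\rho\tau Q^{-1})+O(n)\le t(d+1)\log(3n\rho\tau)-W_{d+1}(x)+O(n),$$
where we used $Q\preceq(1+n\|x\|^2)I$. Summing over the antennas and adding the guards gives
$$h(S_{(b)}\mid X,Y_{(b)})\le rt(d+1)\log\rho-r\,\mathrm E\,W_d(x)+O\big(\eta n\log\rho+n\,\mathrm E\log\tau\big). \tag{15}$$

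The terms $W_d(x)$ in (14) and (15) cancel. Thus (13) gives, for every admissible input,
$$\tfrac1NI(X;Y)+R^{(N)}(1/\rho)\le\big(r-\min\{r^2\beta,1\}+rt\beta+O(\eta)\big)\log\rho+O(\log n).$$
Let $N\to\infty$, then $\rho\to\infty$, and finally $\eta\to0$. ∎

*Proof of Theorem 2(b).* The upper bound is part (a). The lower bound follows the usual argument of subtracting the cost of learning the channel, as in [6]. Let the $X_k$ be independent and uniform on the ball of radius $\sqrt\rho$. Given $X$, the output $Y_k$ can be simulated by adding noise to $S_kX_k/\sqrt\rho$. So (2) gives
$$I(H;Y\mid X)\le NR^{(N)}(1/\rho)+O(N). \tag{16}$$
The chain rule gives $I(X;Y)\ge I(X;Y\mid H)-I(H;Y\mid X)$. Moreover,
$$\tfrac1NI(X;Y\mid H)\ge\mathrm E\big(r\log\rho+\log|\det H_0|^2-O(1)\big)^+ .$$
By Fatou's lemma, the right side is at least $r\log\rho-o(\log\rho)$. ∎

**Remark 1.** The threshold is visible in (11). After multiplication by $r/n$, the level $\ell_r$ of the $r$-th input direction has coefficient approximately $1-r^2\beta$. Using that direction at full power pays when this coefficient is positive. Directions beyond the $r$-th have negative coefficients.

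## IV. Pre-Log of Bandlimited Rayleigh Fading

We now take the entries of $\mathbf H$ to be independent, circularly symmetric Gaussian processes with a common spectral density $f$. The second part of the next theorem shows that the converse remains tight beyond $1/r^2$, and that Theorem 2(b) fails there.

**Theorem 3.** Let $t\ge r$. Suppose $f$ vanishes outside an arc of length $\beta$ and is positive almost everywhere on it.

(a) If $\beta\le1/r^2$, then $\chi=r(1-r\beta)$.

(b) If $1/r^2<\beta\le1/(r(r-1))$ and $f\ge f_0>0$ on the arc, then $\chi=r-1$. This is strictly larger than $r(1-r\beta)$.

*Proof.* Here $\dim_R(\mathbf H)=rt\beta$, so Theorem 2(a) gives both upper bounds. For the lower bound in (a), use $r$ transmit antennas and apply Theorem 2(b).

For (b), we use $p=r-1$ antennas and adapt the Jacobian method developed for block fading in [12], [13]. Now $H_k$ denotes the $r\times p$ submatrix, whose RDD is $rp\beta$. By (16), it suffices to find inputs with $\|X_k\|^2\le\rho$ and
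$$h(Y)\ge\big(p+rp\beta-O(\eta)\big)N\log\rho. \tag{17}$$

Take $n$ and $\psi$ as before, and put $d=\lfloor(\beta-3\eta)n\rfloor$, so that $rpd\le n$. Choose $d+1$ consecutive frequencies $j/n$, starting at $j_0/n$, at distance at least $\eta$ from the complement of the arc. Let
$$V_{bn+k}=\psi_kz_k^{j_0}G_b(z_k),$$
where the $G_b$ are independent $r\times p$ polynomials of degree $d$ with standard noise as coefficients.

Split a test sequence $u$ into its spectral parts on and off the arc. For each entry of $V$, Parseval's identity and (12) give
$$\mathrm E\Big|\sum_k\bar u_kV_k\Big|^2\le\frac{2n^2}{f_0}\,\mathrm E\Big|\sum_k\bar u_kH_k\Big|^2+2n^3e^{-2c_\eta n}\|u\|^2 .$$
Hence, for large $\rho$, the fading $H+\rho^{-1/2}Z'$ has the law of $n^{-3/2}V+H'$, with $H'$ Gaussian and independent of $V$.

Adding $\rho^{-1/2}Z'$ to the fading raises $h(Y)$ by at most $O(N)$. This is Lemma 1(a), with the original output as $\hat A$. We may therefore use the new fading and condition on $H'$. With independent input blocks, the output blocks are then independent. Replacing $\psi$ by one affects only the guards and changes the entropy of a block by $O(\eta n\log\rho)$.

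In each block, send $X_k=\sqrt{\rho/p}\,\xi(z_k)/n$. Here $\xi$ is a column of $p$ polynomials of degree less than $n$, with independent coefficients uniform on the unit disc. After demodulation and a unitary Fourier transform, the noiseless output is $\sqrt{\rho/(pn^4)}$ times the coefficient vector of
$$G\xi\bmod(z^n-1)\;+\;L\xi, \tag{18}$$
where $L$ is a linear map determined by $H'$.

For $L=0$, the differential of (18) has rank at least $K=pn+rpd$ at some point. To see this, let $\xi(z_k)$ be the unit vector indexed by $k\bmod p$. Define $G$ by
$$(Gu)_i=u_i+z^du_{i-1},\qquad 1\le i\le r,\qquad u_0=u_r=0.$$
Put $n'=n/p\ge rd$. Over the residue classes of $k$, the differential splits into $p$ maps of the form
$$(v,u)\mapsto v+Gu\bmod(z^{n'}-\omega),\qquad|\omega|=1,\quad\deg u<n'.$$
Here $v$ is the variation of one column of $G$.

Restrict to $\deg v<d$. An element of the kernel then satisfies $u_i[j]=-u_{i-1}[j-d]$ for $d\le j<n'$, where brackets denote coefficients. If $j\ge id$, this recursion links $u_i[j]$ to $u_0=0$. Otherwise $j+(r-i)d<n'$, and it links $u_i[j]$ to $u_r=0$. So each restricted map is injective, and the ranks add up to $p(rd+pn')=K$.

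Fix a $K\times K$ minor that is not identically zero for $L=0$. For general $L$, its top homogeneous part is this same integer polynomial. By Lemma 1(b), its expected log-modulus is at least $-K$.

Condition on the variables not selected by the minor. The selected outputs form a quadratic map of $\mathbb C^K$, which has at most $2^K$ regular preimages per point by Bézout's theorem. The change-of-variables formula therefore bounds their entropy below by $-O(K)$ before scaling. After scaling and adding noise, the block has entropy at least $K\log\rho-O(n\log n)$. This proves (17). ∎

For square channels, neither the shape of the spectrum nor independence across antennas is needed.

**Corollary 1.** Let $t=r$. Let $\mathbf H$ be circularly symmetric Gaussian, with $H_0$ almost surely invertible. Suppose its $r^2\times r^2$ spectral density matrix $\mathbf f$ vanishes outside an arc of length $1/r^2$. Then
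$$\chi=r-\int_0^1\operatorname{rank}\mathbf f(\omega)\,d\omega .$$

*Proof.* The integral is $\dim_R(\mathbf H)$ [3]. Apply Theorem 2(b). ∎

Our upper bounds allow an average-power constraint, while our lower bounds use peak-limited inputs. The two constraints thus give the same pre-log in all the cases determined here, as anticipated in [4] and [8].

## V. Conclusions

For a square channel with invertible stationary fading of Doppler bandwidth at most $1/r^2$, the loss of pre-log caused by not knowing the fading is exactly its RDD. For Rayleigh fading, the converse proves that the Etkin–Tse bound is tight for every $t\ge r$ in this range, and the range is the best possible. We have not determined the pre-log for $\beta>1/(r(r-1))$, or for $t>r$ when the RDD is below its maximum $rt\beta$.
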